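# A Calabi-Yau $n$-fold with Canonical Singularities Can Have Triply Exponentially Many Smoothings.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

A non-singular Calabi-Yau $n$-fold has a non-singular Kuranishi space, by the theorem of Bogomolov, Tian and Todorov ([19], [20]). This remains true for threefolds with terminal singularities (Namikawa [16]). It also holds for local complete intersection singularities which are either 1-Du Bois (Friedman and Laza [8]) or isolated and Du Bois (Friedman [7]). Gross [10] showed that it fails for canonical singularities. For each $n\ge3$ he found a Calabi-Yau $n$-fold lying on two components of its moduli space. One of his two families is generically non-singular, and the other is so only when $n=3$.

How many families can meet at one point, and how different can they be? For toric singularities, Altmann ([1], [2]) obtains components from Minkowski decompositions. Petracci [17] deduced that the moduli of Fano varieties of any fixed dimension at least 3 has arbitrarily many local branches. It is much harder to place such singularities on a variety with trivial canonical bundle. For threefolds with del Pezzo cone points, see [11] and [21]. Products of threefolds give a number of components exponential in $n$, and we know of no faster growth in the literature. We show that the growth is at least triply exponential, even if one counts only smoothing components.

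Let $s_0=2$, $s_{i+1}=s_0\cdots s_i+1$ be Sylvester's sequence. For $n\ge 3$ put
$$N=s_0s_1\cdots s_{n-3}\ \ge\ 2^{2^{n-3}},\qquad J=\lfloor\sqrt{6N+1}\rfloor-1\ \ge\ \sqrt N .$$
Call two non-singular Calabi-Yau $n$-folds *equivalent* if they are joined by a chain of such $n$-folds in which consecutive members are either birational or fibres of a smooth projective family over a connected base.

**Theorem.** *Let $n\ge3$.*

*(i) There is a Calabi-Yau $n$-fold whose Kuranishi space has at least $2^{3N(N-1)/2}$ smoothing components. For $n\ge4$ this exceeds $2^{2^{2^{n-2}}}$.*

*(ii) There is a Calabi-Yau $n$-fold with $2^J\ge 2^{2^{2^{n-4}}}$ smoothings, no two of which are equivalent. Their second Betti numbers take more than $N$ different values.*

*All these varieties satisfy $H^i(\mathcal O)=0$ for $0<i<n$.*

For $n=3,4,5,6$, the numbers in (i) are $2^3,2^{45},2^{2583},2^{4889745}$, and those in (ii) are $2^2,2^5,2^{14},2^{103}$.

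The examples are elliptic fibrations over a toric variety whose anticanonical class contains $2N$ fibres of a map to $\mathbf P^1$. This base comes from the work of Esser, Totaro and Wang [6] and Singh [18]. In §1 we attach a Calabi-Yau $n$-fold to a tropical plane curve of degree $6N$, and a smoothing to each decomposition of the curve into non-singular curves. Locally this is a projective version of Altmann's construction [1]. In §2 we give curves with many decompositions and tell the smoothings apart.

We prove no upper bound for the number of components in dimension $n$. Also, our examples are singular in codimension two, whereas those of [10] are singular along a curve.

*Notation:* As in [10], a Calabi-Yau $n$-fold is a normal complex projective variety $X$ of dimension $n$ with canonical singularities, $\omega_X\cong\mathcal O_X$ and $h^1(\mathcal O_X)=0$. A smoothing component is an irreducible component of the Kuranishi space with non-singular general fibre. We put $m=n-2$, so that $\sum_{i<m}1/s_i=1-1/N$. The sum of the coordinates of a vector $v$ is written $|v|$.

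## §1. Families of Calabi-Yau $n$-folds.

We begin with the base. It is a crepant resolution of $\mathbf P(1,1,2N/s_0,\dots,2N/s_{m-1})$. The existence of such a resolution is due to Singh [18]; we include the construction because we need its details.

**Lemma 1.1.** *There is a non-singular projective toric $(n-1)$-fold $B$, with a locally trivial toric fibration $B\to\mathbf P^1$ whose fibres $Y_t$ have class $f$, and an effective invariant divisor $R$ whose components dominate $\mathbf P^1$, such that $L=-K_B$ has the following properties.*

*(i) $L\sim R+2Nf$, and $|L|$ is base-point-free.*

*(ii) $B\setminus R$ is a vector bundle over $\mathbf P^1$, and $|L|$ has finite fibres on it.*

*(iii) The open orbit of each component of $R$ is covered by rational curves which dominate $\mathbf P^1$ and have $L$-degree zero.*

Proof: Put $\ell(y)=N(1-\sum y_i/s_i)$ and $\Pi=\{y\in\mathbf R^m_{\ge0}:\ell(y)\ge0\}$. The integral affine functions $y_i$ and $\ell$ all equal 1 at $\mathbf 1=(1,\dots,1)$.

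The simplex $\Pi$ has a regular unimodular triangulation. For $m=1$ this is clear, as $\Pi=[0,2]$. The simplex for $m+1$ is the union of $\{(y,t):y\in\Pi,\ 0\le t\le\ell(y)\}$ and a pyramid of lattice height one over its top facet. Cut the first piece into the parts lying over the simplices of $\Pi$, and refine this to a regular triangulation using all lattice points. Each maximal simplex has a vertical edge of length one and projects onto a unimodular simplex, so it is unimodular. Then cone over the top facet.

Let $B$ be the toric variety with rays $(y-\mathbf 1,0)$, for lattice points $y\in\partial\Pi$, and $(-\mathbf 1,\pm1)$. A maximal cone is spanned by a maximal simplex of $\partial\Pi$ and one of the last two rays. Then $B$ is non-singular, projective and locally trivial over $\mathbf P^1$. Call the invariant divisors $D_y$ and $f_\pm$, and put $R=\sum\ell(y)D_y$. Adding divisors of characters to the toric boundary gives $m+2$ members of $|L|$:
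$$\sum_y y_iD_y\quad(0\le i<m),\qquad R+2Nf_+,\qquad R+2Nf_- .$$
They have no common point, because each simplex of $\partial\Pi$ lies in a facet. This proves (i).

The $s_i$ are pairwise coprime, so the only lattice points of $\Pi$ with $\ell=0$ are $m$ of the vertices. Thus $B\setminus R$ is a vector bundle. In the coordinates $(z,\eta)$ of either toric chart, the divisors above are defined by $\eta_i^{s_i}$, $1$ and $z^{2N}$. Hence $1,z,\eta_i$ are sections of $L$, which gives (ii).

On a component of $R$, the first $m$ sections already generate $L$. Their ratios are constant on the orbits of the one-parameter subgroup $(0,1)$, which gives (iii). $\bullet$

Let $\Delta_d=\{v=(v_0,v_1,v_2)\in\mathbf R^3_{\ge0}:|v|=d\}$. Rational *heights* $h(v)$ on the lattice points of $\Delta_d$ define a *tropical polynomial* of degree $d$,
$$\varphi(\xi)=\min_v\big(h(v)+\langle v,\xi\rangle\big),\qquad \xi\in\mathbf R^3 .$$
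Let $M(\xi)$ be the set of $v$ attaining the minimum. The convex hulls of these sets subdivide $\Delta_d$, and we call $\varphi$ *non-singular* if this subdivision is a unimodular triangulation. The *curve* of $\varphi$ is the locus in $\mathbf R^3/\mathbf R(1,1,1)$ where $M(\xi)$ has more than one point. The heights
$$q(v)=\sum_i v_i(v_i-1)/2$$
give the *standard* triangulation, whose edges are parallel to the sides of $\Delta_d$.

Fix a tropical polynomial $\Phi$ of degree $6N$, together with finitely many *decompositions*
$$\Phi=\varphi_1+\dots+\varphi_k$$
into non-singular polynomials of positive degrees $d_1,\dots,d_k$. Here $k$ may depend on the decomposition.

For each component $D_y$ of $R$, let $\varphi_y$ have degree $d_y=3\ell(y)$ and heights $Kq(v)+\langle v,\xi_y\rangle$. Let $v_y$ be the barycentre of $\Delta_{d_y}$. Choose $K$ large, and then choose the $\xi_y$ small and generic. For every summand $\varphi_j$ of every chosen decomposition we then have:

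(A) The vertices of the curve of $\varphi_j$, and hence its bounded edges, lie in the convex region where $M_y(\xi)=\{v_y\}$ for all $y$.

(B) The curves of $\varphi_j$ and of the $\varphi_y$ meet one another only in transverse crossings of two edges.

By (A), two crossing edges are dual to two different sides of $\Delta_1$, and these form a lattice basis. After multiplying all heights by a common denominator, we assume they are integers.

Now take one decomposition, and choose distinct $t_1,\dots,t_k\in\mathbf A^1\subset\mathbf P^1$. Let $z$ be the coordinate on $\mathbf P^1$. On $B\times\mathbf A^1_\tau$, put $Z_j=\{z=\tau t_j\}$ and $Z_y=D_y\times\mathbf A^1$. Unless we write $j\le k$, the index $j$ runs over both kinds of divisor. If $r$ is an equation of $R$, then $\sum d_jZ_j$ is the divisor of the section
$$a=r^3\prod_{j\le k}(z-\tau t_j)^{d_j}$$
of $L^3$. For $\mu\in0\times\mathbf Z^2$ and integers $p\ge0$, put $\varphi_j(\mu,p)=\min_v(ph_j(v)+\langle v,\mu\rangle)$. These functions are superadditive, so
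$$\mathcal A=\bigoplus_{\mu,p}\mathcal O\Big(\sum_j\varphi_j(\mu,p)Z_j\Big)\otimes L^{-|\mu|}$$
is a sheaf of algebras, graded by $p$. Put $\mathcal T=\mathbf{Proj}\,\mathcal A$. It maps to
$$\mathcal T'=\mathbf{Spec}\,\mathcal A_0=\{x_0x_1x_2=a\}\subset L^{\oplus3}.$$

Choose general constants $c_0,c_1,c_2$ and a general $G\in H^0(B,L)$, the same for all decompositions. In the $\mathbf P^3$-bundle compactifying $L^{\oplus3}$, let
$$\overline{\mathcal X}=\{x_0x_1x_2=aw^3,\quad c_0x_0+c_1x_1+c_2x_2=Gw\}.$$
Its locus $w=0$ consists of three sections. Along each of them just one $x_i$ vanishes, and $\overline{\mathcal X}$ is smooth over $B\times\mathbf A^1$.

Where two of the $x_i$ are non-zero, each $\mathcal A_p$ is locally generated by one monomial. There $\mathcal T\to\mathcal T'$ is an isomorphism, and $\mathcal O(p)$ is pulled back from $B\times\mathbf A^1$. So we may glue the inverse image of $\overline{\mathcal X}\cap\mathcal T'$ in $\mathcal T$ to a neighbourhood of the three sections. We obtain a projective morphism $\mathcal X\to\overline{\mathcal X}$. The fibres over $\tau$ are written $X_\tau$, $\overline X_\tau$, $T_\tau$ and $T'_\tau$.

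**Lemma 1.2.** *The family $\mathcal X\to\mathbf A^1$ is flat and projective. The fibres $X_0$ and $X_1$ are Calabi-Yau $n$-folds with $H^i(\mathcal O)=0$ for $0<i<n$, and $X_1$ is non-singular. There is a relatively ample line bundle $H$ such that $(X_0,H|_{X_0})$ does not depend on the decomposition.*

Proof: The algebra $\mathcal A$ is a sum of line bundles, so it is flat, and its formation commutes with base change. Each $T_\tau$ is integral, so the Cartier divisor we have cut out is flat too.

At $\tau=0$ the divisors $Z_1,\dots,Z_k$ coincide. The algebra therefore depends only on $\Phi$, and so does the gluing. Take for $H$ the bundle $\mathcal O(p)$, with $p$ sufficiently divisible, twisted by a fixed sufficiently ample bundle from the $\mathbf P^3$-bundle.

Let $\tau=0$ or $1$. If $\tau=0$, replace $Z_1,\dots,Z_k$ by one divisor carrying the polynomial $\Phi$. The divisors through a given point of $B$ then cross normally, with local equations $z_j$. Locally $\mathcal A_p$ is spanned by the monomials $x^\mu\prod z_j^{b_j}$ such that
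$$b_j+\langle v,\mu\rangle+ph_j(v)\ge0\quad\text{for all }j,v .$$
So, étale locally and up to a smooth factor, $T_\tau$ is the toric variety with cones
$$\operatorname{Cone}\{(v,e_j):v\in M_j(\xi)\},\qquad\xi\in\mathbf R^3, \tag{1}$$
where the $e_j$ are basis vectors indexed by the divisors through the point. These cones subdivide the cone of $T'_\tau$, and their generators lie in a hyperplane at lattice distance one from the origin. Thus $T_\tau$ and $T'_\tau$ have Gorenstein canonical singularities, and $T_\tau\to T'_\tau$ is crepant. For $\tau=1$ the cones are unimodular by (A) and (B).

The linear system spanned by the $x_i$ and $H^0(L)$ is base-point-free on $T_\tau$ and $T'_\tau$. By Bertini's theorem and [15], 5.17, $X_1$ is non-singular, while $X_\tau$ and $\overline X_\tau$ have canonical, hence rational, singularities.

Adjunction gives $\omega_{\overline X_\tau}\cong\mathcal O$, and so $\omega_{X_\tau}\cong\mathcal O$. Finally, $\overline X_\tau\to B$ is a family of plane cubics, and the direct images of $\mathcal O$ in degrees 0 and 1 are $\mathcal O_B$ and $\omega_B$. As $B$ is toric, the vanishing follows. $\bullet$

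We need to know the divisors on $X_1$. Let $E_{j,v}\subset X_1$ be the divisor cut out by the toric divisor of the ray $(v,e_j)$. For $j\le k$, put
$$g_j=(d_j-1)(d_j-2)/2,\qquad F_j=Y_{t_j}\cap\{G=0\}.$$
The variety $F_j$ is non-singular of dimension $n-3$, with trivial canonical bundle. It has $\kappa$ components, where $\kappa=2$ for $n=3$ and $\kappa=1$ otherwise.

Let $U_j$ be the toric threefold given by the cone over the triangulation of $\Delta_{d_j}$. Each of the $g_j$ interior lattice points $v$ gives a compact surface $S_v\subset U_j$.

**Lemma 1.3.**

*(i) The fibre of $X_1\to\mathbf P^1$ over $t_j$ is the reduced divisor $\sum_vE_{j,v}$, and all other fibres are integral. If $v\in\partial\Delta_{d_j}$, then $E_{j,v}$ is irreducible. If $v$ is interior, then $E_{j,v}=S_v\times F_j$, and on it each $\mathcal O(E_{j,w})$ is pulled back from $U_j$.*

*(ii) $b_2(X_1)=\beta+\kappa\sum_{j\le k}g_j-k$, where $\beta$ does not depend on the decomposition. The classes $x\in H^2(X_1,\mathbf Z)$ with $x\cdot f=0$ are exactly the integral combinations of components of fibres.*

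*(iii) If $n\ge4$, then $H^{n-2,1}(X_1)$ is spanned by the Gysin images of the spaces $H^{n-3,0}(S_v\times F_j)$.*

Proof: (i) The toric divisor of $(v,e_j)$ is generically a torus bundle over the stratum
$$C=\{x_i=0\text{ whenever }v_i>0\}\subset L^{\oplus3}|_{Z_j}.$$
If $v$ is on the boundary, then $\overline X_1\cap C$ is an affine bundle over $Z_j$, so $E_{j,v}$ is irreducible and rational. If $v$ is interior, then $E_{j,v}$ is birational to $\mathbf G_m^2\times(Z_j\cap\{G=0\})$. For $j=y$, Lemma 1.1 (iii) shows that every component of $D_y\cap\{G=0\}$ is uniruled and dominates $\mathbf P^1$.

In particular, all components of the $E_{y,v}$ dominate $\mathbf P^1$. Since our plane cubics are integral wherever $a\ne0$, the fibres away from the $t_j$ are integral.

Now let $j\le k$. By (A), the cones (1) include those spanned by a triangle of $\Delta_{d_j}$ and the rays $(v_y,e_y)$. Put $x_i'=x_i/r$, and trivialize $L(-R)=\mathcal O(2Nf)$ near $Y_{t_j}$. Over a small disc about $t_j$, these cones give an open subset of $T_1$ which is the product of $Y_{t_j}$ with the corresponding part of $U_j$. The $x_i'$ are functions on the factor $U_j$, and the equation of $X_1$ is $r\sum c_ix_i'=G$. All $x_i'$ vanish on $S_v$, and the product description follows.

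(ii) Let $X^\circ=\{aw\ne0\}\subset X_1$. Its complement consists of the three sections and the $E_{j,v}$. It is the pull-back of a general hyperplane under a map with finite fibres from
$$T^\circ=\{a\neq 0\}\cong\mathbf G_m^2\times\mathbf A^m\times(\mathbf P^1\setminus\{t_1,\dots,t_k\})$$
to a projective space. The Lefschetz theorem for non-singular quasi-projective varieties ([9], II.1.2) gives $H^i(X^\circ,\mathbf Z)=H^i(T^\circ,\mathbf Z)$ for $i<n$. This group is torsion-free and pure of weight $2i$. Hence
$$H^i(X_1,\mathbf Z)\to H^i(X^\circ,\mathbf Z)\quad\text{is zero for }0<i<n. \tag{2}$$
So $H^2(X_1,\mathbf Z)$ is the free group on the components of $X_1\setminus X^\circ$, modulo the divisors of the $k+1$ independent units
$$\frac{z-t_j}{z-t_1}\quad(2\le j\le k),\qquad \frac{x_i}{r(z-t_1)^{2N}}\quad(i=1,2).$$
The fibres over the $t_j$ contribute $18N+\kappa\sum g_j$ components. The number of other components does not depend on the decomposition. This gives the formula for $b_2$.

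The last two units have orders $(v_1-\ell(y),v_2-\ell(y))$ along $E_{y,v}$. As $v$ runs over $\partial\Delta_{d_y}$, these vectors generate $\mathbf Z^2$. So the quotient of $H^2(X_1,\mathbf Z)$ by the components of fibres is torsion-free.

If $x\cdot f=0$, then $x$ is numerically trivial on a general fibre, by the Hodge index theorem. That fibre has $h^1(\mathcal O)=0$, by the computation in Lemma 1.2. So a multiple of $x$ is a combination of components of fibres, and therefore $x$ itself is one.

(iii) By (2) and [4], 8.2.8, $H^{n-2,1}(X_1)$ is spanned by the Gysin images of $H^{n-3,0}$ of non-singular models of the components of $X_1\setminus X^\circ$. By the proof of (i), each component other than the $S_v\times F_j$ is either rational, or birational to the product of $\mathbf P^2$ and a uniruled $(n-3)$-fold. These have $H^{n-3,0}=0$. $\bullet$

## §2. The Examples.

Each decomposition of $\Phi$ gives an arc in the Kuranishi space of $X_0$, and this arc lies in a smoothing component. The next lemma lets us separate the components.

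**Lemma 2.1.** *Suppose that the arcs of two of our families $\mathcal X$ and $\mathcal X'$ lie in one irreducible component. Then there is an orientation-preserving diffeomorphism $X_1\to X_1'$ which matches the restrictions of any two classes in $H^2(\mathcal X,\mathbf Z)$ and $H^2(\mathcal X',\mathbf Z)$ that agree on $X_0$.*

Proof: Take an irreducible representative of the component, so small that every class in $H^2(X_0,\mathbf Z)$ extends to the total space over it. The points with non-singular fibre form the complement of a proper analytic subset, which is connected. The same is true in each copy of $\mathbf A^1$. Now transport along a path of non-singular fibres. $\bullet$

**Theorem 2.2.** *There is a $\Phi$ for which the Kuranishi space of $X_0$ has at least $2^{3N(N-1)/2}$ smoothing components.*

Proof: Colour the lattice points of $\Delta_{3N}$ by $v_1-v_2\bmod3$. Put $h=4q+2$ on points of colour 2, and $h=4q$ elsewhere. For $4q$, the second difference across each interior edge of the standard triangulation is 4. The added term lowers it by at most 2, so $h$ still gives the standard triangulation.

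Let $\Sigma$ be the set of interior points of colour 0. No two of them are adjacent. Their three coordinates are congruent mod 3, so
$$\#\Sigma=\binom{N+1}2+\binom N2+\binom{N-1}2=\frac{3N(N-1)}2+1 .$$
For $S\subseteq\Sigma$, let $\varphi_S$ be the polynomial obtained by raising $h$ by 3 at each point of $S$.

Raising $v$ changes the subdivision only inside the hexagon around $v$. Up to an affine function, the height at $v$ becomes 3, and the six neighbours have heights alternately 4 and 6. The new subdivision cuts off the three corners of height 6 and joins $v$ to the other three. So every $\varphi_S$ is non-singular.

Let $M(\xi)$ be the set of minimizers for $h$. If it contains a point outside $\Sigma$, then $\varphi_S(\xi)=\varphi_\emptyset(\xi)$ for all $S$. Otherwise $M(\xi)=\{v\}$ with $v\in\Sigma$. After raising $v$, the minimum is attained at $v$ or at one of its six neighbours. So $\varphi_S(\xi)$ equals $\varphi_{\{v\}}(\xi)$ if $v\in S$, and equals $\varphi_\emptyset(\xi)$ if not. It follows that
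$$\Phi=\varphi_S+\varphi_{\Sigma\setminus S}$$
does not depend on $S$. We get smoothings $\mathcal X^S$ of a single $X_0$. It suffices to show that a component containing the arc of $\mathcal X^S$ determines the partition $\{S,\Sigma\setminus S\}$.

We first produce classes to which Lemma 2.1 applies. For $v\in\Sigma$, let $j\in\{1,2\}$ be the summand in which $v$ is not raised, and let $j'$ be the other. As $k=2$, the toric description (1) holds on the total space $\mathcal T$. Let $\mathcal E_v\subset\mathcal T$ be the divisor of the ray $(v,e_j)$.

This divisor is Cartier. The cones containing its ray are those with $v\in M(\xi)$, and for these $M_j(\xi)=M(\xi)$ and $M_y(\xi)=\{v_y\}$. If $M(\xi)=\{v\}$, then $z_j$ is a local equation. Otherwise $M_{j'}(\xi)=M(\xi)\setminus\{v\}$. In that case take an integral affine function equal to 1 at $v$ and 0 on the rest of $M(\xi)$. Using it on both levels $j$ and $j'$, and adjusting the constants on the levels $y$, gives a monomial local equation.

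The algebra of $\mathcal E_v$ is the restriction to $Z_j$ of those summands $(\mu,p)$ of $\mathcal A$ for which $v$ attains the minimum in $\varphi_\emptyset(\mu,p)$. Thus $\mathcal E_v$ is flat over $\mathbf A^1$, and its fibre at $\tau=0$ does not depend on $S$. The diffeomorphism of Lemma 2.1 therefore preserves $f$, $H$ and all the classes $\epsilon_v=[E_{j,v}]$.

Consider the lattice
$$\Lambda=\{x\in H^2(X_1,\mathbf Z):x\cdot f=0\}/\mathbf Zf,\qquad\langle x,x'\rangle=-x\cdot x'\cdot H^{n-2}.$$
By Lemma 1.3, it is an orthogonal sum $\Lambda_1\oplus\Lambda_2$. Here $\Lambda_j$ consists of the integer-valued functions on the dual graph of the fibre over $t_j$, modulo constants. On it,
$$\langle x,x'\rangle=\sum_{\text{edges }e}\lambda_e\,\delta_ex\,\delta_ex',\qquad\lambda_e>0,$$
where $\delta_e$ is the difference along $e$. For $n\ge4$ the dual graph is the graph of the triangulation. For $n=3$ it is two copies of this graph glued along the boundary. In either case it remains connected when one vertex is removed.

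As in Kneser [13], call a non-zero vector *indecomposable* if it is not a sum of two non-zero orthogonal vectors. Such a vector lies in $\Lambda_1$ or in $\Lambda_2$.

The class $E$ of a component is indecomposable. Indeed, if $E=x+x'$, then $\delta_ex+\delta_ex'\in\{0,\pm1\}$, so every $\delta_ex\,\delta_ex'\le0$. If $\langle x,x'\rangle=0$, all these products vanish. Then $x$ is constant away from the vertex $E$, so it is a multiple of $E$. Hence $x=0$ or $x=E$.

Consequently $v$ and $w$ lie in the same part of the partition if and only if there is a chain $\epsilon_v,x_1,\dots,x_l,\epsilon_w$ in which each $x_i$ is indecomposable and no two consecutive terms are orthogonal. The diffeomorphism preserves this condition. So the $2^{\#\Sigma-1}$ partitions give distinct components. $\bullet$

For a common choice of $t_1,t_2$, the smoothings in Theorem 2.2 are all birational to one another. Part (ii) of the Theorem requires a different $\Phi$ and a birational invariant.

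Let $W$ be a non-singular Calabi-Yau $n$-fold with $h^{2,0}=0$. Let $\mathcal R(W)$ be the algebra of endomorphisms of $H^{n-1}(W,\mathbf Q)$ which preserve the Hodge structure at every point of the Kuranishi space. Define $\gamma(W)$ to be the multiset of dimensions of the composition factors of $H^{n-2,1}(W)$ as an $\mathcal R(W)\otimes\mathbf C$-module.

**Lemma 2.3.** *If $W$ and $W'$ are equivalent, then $b_2(W)=b_2(W')$ and $\gamma(W)=\gamma(W')$.*

Proof: The Kuranishi space of $W$ is non-singular, and its family is versal at nearby points. By the identity theorem, $\mathcal R$ is therefore a local system along any smooth family. The submodule $H^{n-2,1}$ of the fixed module $H^{n-1}$ varies continuously. Its character can take only finitely many values, so its composition factors are constant. Thus $\gamma$ is a deformation invariant.

Now let $W$ and $W'$ be birational. By Kontsevich's theorem (see [5]), their rational Hodge structures are isomorphic in each degree. In particular $b_2(W)=b_2(W')$.

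Let $\mathcal W$ be a smooth projective family over a pointed non-singular curve, with central fibre $W$. We claim that, after passing to an étale neighbourhood, there is a family $\mathcal W'$ with central fibre $W'$ whose fibres are birational to those of $\mathcal W$. This is the usual deformation of flops (compare [14]), which goes as follows.

By [12], the birational map is a composite of flops between terminal Calabi-Yau $n$-folds. So it is enough to extend one flop $W_0\to Q\leftarrow W_0^+$ to a flat projective family $\mathcal W$ with central fibre $W_0$. Line bundles extend, because $H^2(\mathcal O)=0$. Sections of nef and big line bundles extend, by Kawamata-Viehweg vanishing. So the contraction extends to a small contraction $\mathcal W\to\mathcal Q$, and the divisor $D$ defining the flop extends too. The $D$-flop $\mathcal W^+$ exists by [3].

The pair $(\mathcal W,W_0)$ is plt by inversion of adjunction. Hence so is its flop, and the central fibre of $\mathcal W^+$ is normal ([15], 5.50 and 5.51). This fibre is crepant over the terminal variety $Q$, so it is small over $Q$. The transform of $D$ is relatively ample on it, so it is $W_0^+$. This proves the claim.

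An endomorphism outside $\mathcal R(W)$ preserves the Hodge structure only on a proper analytic subset of the Kuranishi space, and there are countably many such subsets. Since $h^{2,0}=0$, the Kuranishi family is algebraizable, and we can choose the germ of our curve to lie in none of them. For a very general nearby point $s$ we then have
$$\mathcal R(W)=\operatorname{End}_{\rm Hdg}H^{n-1}(W_s)\cong\operatorname{End}_{\rm Hdg}H^{n-1}(W'_s)\supseteq\mathcal R(W').$$
So $\gamma(W)$ is obtained from $\gamma(W')$ by merging parts. By symmetry the two are equal. $\bullet$

**Lemma 2.4.** *Let $n\ge4$, and suppose that $\varphi_1,\dots,\varphi_k$ give standard triangulations. For almost all $G$, the multiset $\gamma(X_1)$ consists of the non-zero $g_j$.*

Proof: Let $V_j$ be the space of complex functions on the lattice points of $\Delta_{d_j}$ which vanish on the boundary. Fix a holomorphic volume form $\Omega_j$ on $F_j$. For $u\in V_j$, put $\alpha(u)=\sum u(v)\iota_{v*}\Omega_j$, where $\iota_v$ is the inclusion of $S_v\times F_j$. For $D\in H^2(X_1,\mathbf Q)$, Lemma 1.3 (i) gives
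$$\int_{X_1}D\,\alpha(u)\,\overline{\alpha(u')}=Q_D(u,u')\int_{F_j}\Omega_j\overline\Omega_j,\qquad Q_D(u,u')=\sum_{v,w}u(v)\overline{u'(w)}\,(D\cdot E_{j,w})_{S_v}.$$
Classes from different fibres are orthogonal for every $D$. For $D=H$, the form $-Q_H(u,u)$ is a positive combination of the $|u(v)-u(w)|^2$ over the edges with an interior endpoint. It is therefore definite. Together with Lemma 1.3 (iii), this gives
$$H^{n-2,1}(X_1)=\bigoplus_{j\le k}V_j .$$

We show first that each non-zero $V_j$ is simple under the operators $(H\cup\,)^{-1}(D\cup\,)$. These lie in $\mathcal R(X_1)$, because $h^{2,0}=0$. They preserve $V_j$ and are self-adjoint for $Q_H$. An invariant subspace thus gives a splitting $V_j=V'\oplus V''$ which is orthogonal for all $Q_D$.

Call a subspace *split* if it is the sum of its intersections with $V'$ and $V''$. The radical of any $Q_D$ on a split subspace is again split. For $i=0,1,2$ and $c\ge1$, let $V_{i,c}\subseteq V_j$ consist of the functions supported on $\{v_i\ge c\}$. Take $D=\sum_{w_i=c-1}E_{j,w}$. In the standard triangulation every compact toric curve has normal bundle $\mathcal O(-1)^2$. So for $u\in V_{i,c}$,
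$$Q_D(u,u)=-\sum|u(v)-u(v')|^2,$$
the sum being over the edges $vv'$ in the row $v_i=c$. Since $u$ vanishes at the ends of this row, the radical is $V_{i,c+1}$.

Starting from $V_{i,1}=V_j$, we see that all $V_{i,c}$ are split. So is $\bigcap_iV_{i,v_i}$, which is the line of functions supported at the interior point $v$. Each such line therefore lies in $V'$ or in $V''$. The lines at adjacent points are not $Q_H$-orthogonal, and the interior points form a connected graph. Hence $V'=0$ or $V''=0$.

It remains to show that $\mathcal R(X_1)$ preserves each $V_j$. Let $P_j\subseteq H^{n-3}(F_j,\mathbf Q)$ be the simple Hodge substructure containing $\Omega_j$. If the $P_j$ are pairwise non-isomorphic, then $V_j$ is the $(n-2,1)$-part of an isotypic component of $H^{n-1}(X_1,\mathbf Q)$, and we are done.

Fix $i\ne j$. Let $G'\in H^0(L)$ have divisor $\sum_{y\in\partial\Pi}D_y+2Y_{t_j}$, and replace $G$ by $G+\psi G'$. Then $F_j$ is unchanged, while $F_i$ tends to the toric boundary of $Y_{t_i}$ as $\psi\to\infty$. Suitably scaled, the residue form $\Omega_i$ tends to the logarithmic volume form on the open orbit of each boundary component. So $\int|\Omega_i|^2\to\infty$, while the period of $\Omega_i$ over a compact torus in one such orbit, transported to $F_i$, has a finite non-zero limit.

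Hence the line $\mathbf C\Omega_i\subseteq H^{n-3}(F_i,\mathbf C)$ is not locally constant. There are only countably many rational linear maps $P_j\to H^{n-3}(F_i,\mathbf Q)$, so $P_i\cong P_j$ for at most countably many $\psi$. Thus $P_i\not\cong P_j$ for almost all $G$. $\bullet$

**Theorem 2.5.** *There is a $\Phi$ for which $X_0$ has $2^J$ pairwise inequivalent smoothings. Their second Betti numbers take $J(J+1)/2+1>N$ values.*

Proof: Let $\theta_d$ be the polynomial of degree $d$ with heights $q$. Then $\theta_d(\xi)$ is the sum of the $d$ smallest of the numbers $\xi_i+b$, where $i=0,1,2$ and $b=0,1,2,\dots$. We claim that for $d\ge1$,
$$\theta_{d+1}(\xi)+\sum_{b=0}^{d-1}\theta_1\big(\xi+(0,b,d-1-b)\big)=\theta_d\big(\xi+(1,0,0)\big)+\sum_{b=0}^{d}\theta_1\big(\xi+(0,b,d-b)\big). \tag{3}$$

Each side is a sum of $2d+1$ numbers. It suffices to check that, for each real $s$, equally many of them are at least $s$. Let $\nu_i$ be the number of integers $b\ge0$ with $\xi_i+b<s$, and let $\nu=\nu_0+\nu_1+\nu_2$. Write $x_+=\max(x,0)$.

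If $\nu_0>0$, the sums over $b$ contribute nothing, and both counts are $(d+1-\nu)_+$. If $\nu_0=0$, the left count is $(d+1-\nu)_++(d-\nu)_+$, and the right count is $(d-\nu)_++(d+1-\nu)_+$. This proves (3).

Let $\Phi$ be the sum of the polynomials (3) for $d=1,\dots,J$ and of $6N-J(J+2)\ge0$ copies of $\theta_1$. It has degree $6N$. Each $\varepsilon\in\{0,1\}^J$ gives a decomposition: use the left side of (3) when $\varepsilon_d=1$, and the right side when $\varepsilon_d=0$. All summands give standard triangulations. Their degrees are
$$1+\varepsilon_1\le2+\varepsilon_2\le\dots\le J+\varepsilon_J,$$
together with some 1's. Choose $G$ so that Lemma 2.4 holds for all these decompositions when $n\ge4$.

Changing $\varepsilon_d$ from 0 to 1 lowers $k$ by 1 and raises $\sum g_j$ by $d-1$. By Lemma 1.3 (ii),
$$b_2(X_1)=\text{const}+\sum_{d=1}^J\varepsilon_d\big(\kappa(d-1)+1\big). \tag{4}$$

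For $n=3$ we have $J=2$ and $\kappa=2$, and the sum in (4) takes the four values $0,1,3,4$. So $b_2$ determines $\varepsilon$.

For $n\ge4$ the sum takes every value from 0 to $J(J+1)/2$. By Lemma 2.4, $\gamma(X_1)$ determines the multiset of those degrees which are at least 3. Their number gives $\varepsilon_2$, and listing them in increasing order gives $\varepsilon_3,\dots,\varepsilon_J$. Then (4) gives $\varepsilon_1$.

In both cases, Lemma 2.3 shows that different $\varepsilon$ give inequivalent smoothings. $\bullet$

Theorems 2.2 and 2.5, with Lemma 1.2, prove the Theorem of §0.
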